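\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corintro}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MVal}{\mathbf{MVal}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Periodic Points of Mean Section Operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all periodic points of the mean section operator $\M_j$ on convex bodies in $\R^n$ when $n\ge C_0j$, where $C_0$ is an absolute constant. Apart from points, they are the Euclidean balls of dimension at least $n-j+1$, and the normalized iterates of every body of such a dimension converge to a ball. A similar global theorem holds for Minkowski valuations of degree $i\le n/C_0$ generated by an arbitrary convex body of revolution. For all values of the parameters, we replace the $C^2$ neighborhoods in the fixed point theorems of Brauner and Ortega-Moreno by Hausdorff neighborhoods. As an application, we obtain new cases of an isoperimetric inequality conjectured by Ortega-Moreno and Schuster.
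\end{abstract}

\section{Introduction}

Many constructions in geometric tomography average lower dimensional information about a convex body into a new body. One expects such averaging to make a body rounder. Let $K\subseteq\R^n$, $n\ge3$, be a convex body (a non-empty compact convex set) with support function $h_K$. For $2\le j\le n$, its \emph{mean section body}, introduced by Goodey and Weil \cite{GW92}, is given by
\[
h_{\M_jK}(u)=\int_{\mathrm{AG}(n,j)}h_{K\cap E}(u)\,dE,
\]
where $dE$ is a motion invariant measure on the space of $j$-flats. Another example is the \emph{projection body} of order $i$, for which $h_{\Pi_iK}(u)$ is proportional to the intrinsic volume $V_i(K|u^\perp)$. We write $\Pi=\Pi_{n-1}$.

Both constructions belong to the theory of Minkowski valuations. Let $\MVal_i$ be the set of continuous, translation invariant, rotation equivariant Minkowski valuations of degree $i$. By a theorem of Dorrek \cite{Dor}, each $\Phi\in\MVal_i$, $1\le i\le n-1$, is obtained by convolving the area measure $S_i(K)$ with a zonal \emph{generating function}. If this function is the support function of a convex body of revolution $L$, we say that $L$ generates $\Phi$. A segment generates $\Pi_i$. Up to translations, $\M_j$ lies in $\MVal_{n-j+1}$ and is generated by one of Berg's functions \cite{Berg,GW14}.

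We call $K$ a \emph{periodic point} of $\Phi$ if $\Phi^kK$ is a dilated and translated copy of $K$ for some $k\ge1$. The case $k=2$ arises in Petty's projection problem and in its extension by Lutwak \cite{Lut}. In degree $i\ge2$, the known uniqueness results are local and assume regularity. Saroglou and Zvavitch \cite{SZ} treated $\Pi$ on bodies whose curvature function is uniformly close to one. Ivaki \cite{Iv17,Iv18} treated $\Pi_i^2$ in a $C^2$ neighborhood of the unit ball $B$. Ortega-Moreno and Schuster \cite{OMS} did the same for regular even valuations, and Ortega-Moreno \cite{OM} proved that the iterates of smooth ones converge in such a neighborhood. The most general results are due to Brauner and Ortega-Moreno \cite{BO}. They showed that balls are the only fixed points of $\Phi^2$ in some $C^2$ neighborhood of $B$ when $\Phi=\M_j$, $2\le j<n$, and when $\Phi\ne\Pi$ is generated by an origin-symmetric convex body of revolution. For the intersection body operator, in contrast, Milman, Shabelman, and Yehudayoff \cite{MSY} obtained a global classification.

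Our first result is a global classification for mean section operators, with no assumption of regularity, symmetry, or closeness to a ball. If $K$ is not a point, let $\widehat K$ be its homothetic copy with mean width two and Steiner point at the origin. We call the bodies $\widehat{\Phi^kK}$ the \emph{normalized iterates} of $K$.

\begin{thmintro}\label{A}
There is an absolute constant $C_0$ with the following property. If $j\ge2$, $n\ge C_0j$, and $\dim K\ge n-j+1$, then the normalized iterates of $K$ under $\M_j$ converge in the Hausdorff metric to a Euclidean ball of dimension $\dim K$. Apart from points, the periodic points of $\M_j$ are precisely the Euclidean balls of dimension at least $n-j+1$.
\end{thmintro}

Our second result is the counterpart for the other class studied in \cite{BO}. The generating body need not be symmetric.

\begin{thmintro}\label{B}
Let $2\le i\le n-1$ and let $\Phi\in\MVal_i$ be generated by a convex body of revolution $L$ that is not a point. Suppose that one of the following holds:
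\begin{enumerate}
\item[\upshape(a)] $n\ge C_0i$, where $C_0$ is an absolute constant;
\item[\upshape(b)] $L$ is a zonoid and $n\ge2i$;
\item[\upshape(c)] $L$ is an $(n-1)$-dimensional disk.
\end{enumerate}
Then the normalized iterates of every convex body with non-empty interior converge to $B$. In particular, balls are the only periodic points with non-empty interior.
\end{thmintro}

Case (b) includes $\Pi_i$ for $2\le i\le n/2$. Case (c) includes the restriction of $\M_2$ to centrally symmetric bodies, for all $n\ge3$. These two cases use Petty's conjectured projection inequality, which was recently proved in the preprints \cite{CFLXX} for $n=3$ and \cite{OAI} for $n\ge4$. Nothing else in this article depends on it. Some restriction is needed in Theorem~\ref{B}, since cubes are periodic points of $\Pi$.

We do not compute $C_0$, and we do not settle the global problem outside the ranges above. However, the local results can be strengthened in their full generality. Recall that $\Phi$ is \emph{weakly monotone} if it preserves inclusions between bodies with Steiner point at the origin. Let $\lambda_k$ be the multipliers of $S_i(K)\mapsto S_1(\Phi K)$ on spherical harmonics, normalized by $\lambda_0=1$.

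\begin{thmintro}\label{C}
Let $2\le i\le n-1$ and let $\Phi\in\MVal_i$ be non-trivial and weakly monotone, with $i|\lambda_k|<1$ for all $k\ge2$. Then there is a Hausdorff neighborhood of $B$ in which the normalized iterates of every convex body converge to $B$. Moreover, there is a Hausdorff neighborhood of $B$ in which ellipsoids are the only periodic points of $\Pi$.
\end{thmintro}

By \cite[Section~5.1, Theorems~5.4 and 5.10]{BO}, the hypotheses hold for every $\M_j$ with $2\le j<n$, and for every non-trivial valuation generated by an origin-symmetric convex body of revolution, except multiples of $\Pi$. Thus Theorem~\ref{C} contains Theorems~A, B, and 5.2 of \cite{BO}, and extends them to all periods and to non-smooth bodies.

Global convergence also gives the following cases of a conjecture of Ortega-Moreno and Schuster \cite{OMS} (see \cite[Conjecture~1]{OM}).

\begin{corintro}
Let $\Phi=\M_j$ be as in Theorem~\ref{A}, with $i=n-j+1$, or let $\Phi$ be as in Theorem~\ref{B}. Among convex bodies with non-empty interior, $V_{i+1}(\Phi K)/V_{i+1}(K)^i$ is minimized precisely by Euclidean balls.
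\end{corintro}

Section~2 fixes notation. In Section~3, we prove Theorem~\ref{A} by following the largest ball that is a Minkowski summand of the iterates. Section~4 contains a transport inequality for area measures and the proofs of Theorem~\ref{B} and the corollary. Theorem~\ref{C} is proved in Section~5.

\section{Background Material}

Our general reference is Schneider \cite{Sch}. We put $d=n-1$ and let $\sigma$ be the uniform probability measure on $\Sp^{n-1}$. In Sections~3 and 4, the letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\paragraph{Convex geometry.}
We normalize mixed volumes by $V(B[n])=1$, and mixed area measures so that $V(L,K_1,\dots,K_d)=\int h_L\,dS(K_1,\dots,K_d)$. Put
\[
v_m(K)=V(K[m],B[n-m]),\qquad S_m(K)=S(K[m],B[d-m]),\qquad \bar S_m(K)=S_m(K)/v_m(K).
\]
Thus $\bar S_m(K)$ is a centered probability measure, and $v_{m+1}(K)=\int h_K\,dS_m(K)$. By the Aleksandrov--Fenchel inequality, the sequence $(v_m)$ is log-concave. In particular, $v_{m+1}\le v_1v_m$. For a given degree $i$, we set
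\[
\delta_m=1-\frac{v_mv_{m+2}}{v_{m+1}^2}\ge0,\qquad \beta=\frac{v_{i+1}}{v_1v_i}=\prod_{m=0}^{i-1}(1-\delta_m).
\]

We write $L\preceq K$ if $h_K-h_L$ is a support function. For a function $\phi$ on the sphere, let $\|D^2\phi\|$ be the least $\eta$ for which $\eta\pm\phi$ are support functions. Equivalently, $|\phi''+\phi|\le\eta$ weakly along every great circle. If $\phi$ is centered, then $\|\phi\|_\infty\le\|D^2\phi\|$. Such bounds are preserved by smoothing with rotation averages.

\paragraph{Differential geometry.}
For smooth $f$, let $D^2f=\nabla^2f+fI$. Given smooth $f_1,\dots,f_{d-1}$, their mixed cofactor tensor $N$ is divergence free and multilinear in the $D^2f_a$. It is positive semidefinite if all $f_a$ are support functions, and
\begin{equation}\label{cof}
V(\phi,\phi,f_1,\dots,f_{d-1})=\int\big(\phi^2\tr N-N(\nabla\phi,\nabla\phi)\big)\,d\sigma.
\end{equation}
Let $K$ be of class $C^\infty_+$ and let $s_m$ be the density of $S_m(K)$. For $m\le d-1$, denote by $N_m$ the tensor belonging to $K[m],B[d-1-m]$. Its eigenvalues are proportional to the $m$-th elementary symmetric functions of the radii of curvature with one radius omitted, and
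\begin{equation}\label{newton}
\tr N_m=s_m,\qquad \tr(N_mD^2h_K)=s_{m+1},\qquad 0\le N_m\le\frac{s_m}{d-m}I.
\end{equation}

\paragraph{Harmonic analysis.}
Let $\pi_k$ be the projection onto spherical harmonics of degree $k$. The operator $\square=1+\Delta/d$ acts on them by $-\mu_k$, where $\mu_k=(k-1)(k+n-1)/d$, and $S_1(K)=\square h_K$. If $\phi=h_{\widehat K}-1$, then
\begin{equation}\label{delta}
\delta(K):=\delta_0(K)=\sum_{k\ge2}\mu_k\|\pi_k\phi\|_2^2,\qquad c_n\|\phi\|_\infty^{n+1}\le\delta(K)\le\|\phi\|_\infty.
\end{equation}
The lower bound holds because normalized support functions are uniformly Lipschitz, and the upper bound because $\delta(K)=-\int\phi\,dS_1(\widehat K)$. Note also that $\delta(K)$ is comparable to $\|\phi\|_{H^1}^2$.

We scale each non-trivial $\Phi\in\MVal_i$ so that $\Phi B=B$. Then $h_{\Phi K}=TS_i(K)$ for a self-adjoint convolution transform $T$, the multipliers of $\square T$ are the $\lambda_k$, and $v_1(\Phi K)=v_i(K)$.

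\section{Mean Section Operators}

For $2\le m\le d$, let $T_m$ be the transform belonging to the centered and scaled mean section operator of degree $m$. By \cite{GW14}, its kernel is a multiple of Berg's function $g_{n-m+1}$. For $k\neq1$, the multipliers of $\square T_m$ are (see \cite[Section~5.1]{BO})
\begin{equation}\label{mult}
\lambda_k^{(m)}=\mathrm{const}\cdot\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{k+n-m}2)}{\Gamma(\frac{k+m}2)\Gamma(\frac{k+n-1}2)}.
\end{equation}
Throughout this section, $q=j-1$ and $i=n-q$, and we define $\M K$ by $h_{\M K}=T_iS_i(K)$.

The proof of Theorem~\ref{A} has three ingredients. One application of $\M$ creates a ball summand. Further applications enlarge it until it accounts for almost all of the mean width. From then on, $\M$ contracts the deviation of the radii of curvature from a constant.

\subsection{Moments of Area Measures}

Define
\[
\alpha_k=\frac{\Gamma(\frac{k+q}2)}{\Gamma(\frac q2)\Gamma(\frac k2+1)},\qquad A_q(t)=\sum_{k\ge0}\alpha_kt^k,\qquad b_k(D)=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac D2)}{\sqrt\pi\,\Gamma(\frac{k+D}2)}.
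\]
Expansion in powers of $t$ shows that $A_q$ is a positive multiple of $\int_0^\infty r^{q-1}(1-2rt+r^2)^{-(q+1)/2}dr$. Hence $A_q$ is convex on $(-1,1)$, and $A_q(0)=1$. The numbers $b_k(D)$ decrease in $D$, and $b_k(n)$ is the $k$-th absolute moment of a coordinate under $\sigma$. They satisfy
\[
b_k(D)=\frac{k-1}{D+k-2}\,b_{k-2}(D),\qquad D^{-1/2}\le2b_1(D).
\]
We will use that
\begin{equation}\label{sum}
\sum_{k\ge2}k^2\alpha_kb_k(D)\le C\frac qD\qquad\text{for }D\ge10q.
\end{equation}
Indeed, $u_k=\alpha_kb_k(D)$ satisfies $u_0,u_1\le1$ and $u_{k+2}/u_k\le\frac{k+q}{k+D}\le\frac{k+1}{k+10}$. Therefore $u_2,u_3\le2q/D$, and $u_k\le C(q/D)k^{-9/2}$ for $k\ge2$. In particular, $a_q:=\int A_q(\langle x,y\rangle)\,d\sigma(y)$ lies in $[1,C]$ if $n\ge10q$.

\begin{lem}\label{kernel}
Let $i\ge2$. Up to linear terms, the kernels of $T_i$ and $\square T_i$ are
\[
\frac{d}{(i-1)a_q}\sum_{k\ne1}\frac{\alpha_k}{1-k}t^k\qquad\text{and}\qquad \frac{A_q(t)}{a_q}.
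\]
\end{lem}

\begin{proof}
Let $g=g_{q+1}$. On $\Sp^q$, the function $g+\Delta g/q$ is linear away from the north pole \cite{Berg}. So $g$ is smooth on $[-1,1)$ and
\[
(1-t^2)g''+q(g-tg')=\mathrm{const}\cdot t.
\]
Its Taylor coefficients $\gamma_k$ thus satisfy $(k+2)(k+1)\gamma_{k+2}=(k-1)(k+q)\gamma_k$ for $k\ne1$. Differentiating the equation and using smoothness at $-1$, we find that $g''$ is a multiple of $(1-t^2)^{-1-q/2}\int_{-1}^t(1-s^2)^{q/2}ds$. This determines $\gamma_3/\gamma_2$. The coefficients $\alpha_k/(1-k)$ satisfy the same recursion and have the same ratio, so we may take $g=\sum_{k\ne1}\alpha_kt^k/(1-k)$.

On $\Sp^{n-1}$, the equation gives, up to a linear term,
\[
\square g=\tfrac1d(1-t^2)g''+g-tg'=\tfrac{i-1}{d}A_q.
\]
There is no point mass at the pole, since the gradient at distance $r$ from it is $O(r^{1-q})$ and $q<d$. The constants follow from $T_i\sigma=1$.
\end{proof}

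For a probability measure $\mu$ and $x\in\Sp^{n-1}$, write
\[
m_k(x)=\int\langle x,y\rangle^kd\mu(y),\qquad M_k(x)=\int|\langle x,y\rangle|^kd\mu(y),
\]
and let $\bar m_k$ be the value of $m_k$ for $\mu=\sigma$.

\begin{lem}\label{bern}
Let $10q\le D\le n$. If $\mu$ is centered and $|m_k-\bar m_k|\le\varepsilon kb_k(D)$ on $\Sp^{n-1}$ for all $k\ge2$, then $\|D^2(T_i\mu-1)\|\le C\varepsilon q/D$.
\end{lem}

\begin{proof}
By \eqref{sum}, the series in Lemma~\ref{kernel} converges in $L^1(\sigma)$. Hence $T_i\mu-1$ is a multiple, with factor at most $2$, of $\sum_{k\ge2}\alpha_k(m_k-\bar m_k)/(1-k)$. On a great circle, $p=m_k-\bar m_k$ is a trigonometric polynomial of degree at most $k$. Bernstein's inequality gives $|p''+p|\le(k^2+1)\max|p|$. Now sum over $k$ and apply \eqref{sum}.
\end{proof}

Suppose that $N$ is a divergence free symmetric tensor field and $t=\langle x,\cdot\rangle$. Since $\nabla^2t=-tI$, the divergence theorem gives, for $F\in C^2[-1,1]$,
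\begin{equation}\label{stein}
\int F''(t)N(\nabla t,\nabla t)\,d\sigma=\int tF'(t)\tr N\,d\sigma.
\end{equation}
Take $N=N_m$, $F=|t|^k$ with $k\ge2$, and $\mu=\bar S_m(K)$. As $|\nabla t|^2=1-t^2$, we obtain from \eqref{newton} that $(d-m)M_k\le(k-1)(M_{k-2}-M_k)$. By approximation, for all $K$ with $v_m(K)>0$ and $m\le d-1$,
\begin{equation}\label{mom}
M_k\le\frac{k-1}{n-m+k-2}M_{k-2},\qquad\text{hence}\qquad M_k\le2b_k(n-m).
\end{equation}
For odd $k$, we used $M_1\le\sqrt{M_2}$.

\begin{prop}\label{hess}
Let $n\ge20q$.
\begin{enumerate}
\item[\upshape(i)] If $9q\le l\le i$ and $v_{i-l}(K)>0$, then $\|D^2(T_i\bar S_{i-l}(K)-1)\|\le Cq/l$.
\item[\upshape(ii)] If $\|D^2(h_G-1)\|\le\eta\le\frac1{20}$, then $\|D^2(T_i\bar S_i(G)-1)\|\le C\eta q/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) follows from \eqref{mom} and Lemma~\ref{bern} with $D=q+l$.

For (ii), we may assume that $G$ is smooth. Put $\mu=\bar S_i(G)$ and $\tau=dN_{i-1}/s_i$. Two eigenvalues of $N_{i-1}$ differ by the exchange of one radius of curvature, so their ratio is at most $(1+\eta)/(1-\eta)$. Since $\tr(\tau D^2h_G)=d$, it follows that the operator norm of $\tau-I$ is at most $4\eta\le\frac15$.

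Apply \eqref{stein} with $N=N_{i-1}$ and $F=|t|^k$. We get $\frac45dM_k\le\frac65(k-1)(M_{k-2}-M_k)$. As in \eqref{mom}, this yields $M_k\le2b_k$, where $b_k=b_k(n/2)$. Next, take $F=t^k$ and replace $\tau$ by $I$. This gives
\[
|(n+k-2)m_k-(k-1)m_{k-2}|\le4\eta\big(dM_k+(k-1)M_{k-2}\big)\le16\eta(n+k-2)b_k.
\]
For the $\bar m_k$, the left hand side vanishes. Moreover, $m_0=\bar m_0$, $m_1=\bar m_1$, and $\frac{k-1}{n+k-2}b_{k-2}\le b_k$. By induction, $|m_k-\bar m_k|\le8\eta kb_k$, and Lemma~\ref{bern} applies with $D=n/2$.
\end{proof}

\subsection{Ball Summands}

The first part of the next lemma is a form of the existence of mixed fiber bodies, due to McMullen \cite{McM} and to Esterov and Khovanskii \cite{EK}. We include a proof because the same formula gives the second part.

\begin{lem}\label{mixed}
\leavevmode
\begin{enumerate}
\item[\upshape(i)] For all convex bodies $K_1,\dots,K_i$, the function $T_iS(K_1,\dots,K_i,B[d-i])$ is the support function of a body $\M(K_1,\dots,K_i)$. In particular, this multilinear map is monotone with respect to $\preceq$.
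\item[\upshape(ii)] If $K$ has non-empty interior, then $\varepsilon B\preceq\M K$ for some $\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be an $(i-1)\times n$ matrix of independent standard Gaussian variables. The flats $E=\{w:Zw=z\}$, with $z\in\R^{i-1}$ distributed according to Lebesgue measure, define a motion invariant measure on $\mathrm{AG}(n,j)$. We may therefore use them to define $\M_j$.

Fix $x,\xi\in\R^n$. On $K^*=\{(\langle\xi,w\rangle,Zw):w\in K\}\subseteq\R^i$, consider the concave function
\[
\varphi(b,z)=\max\{\langle x,w\rangle:w\in K,\ \langle\xi,w\rangle=b,\ Zw=z\}.
\]
We have $h_{K\cap E}(x+s\xi)=\max_b(\varphi(b,z)+sb)$. The second derivative of this function of $s$ is the image of Lebesgue measure under $-\partial_b\varphi(\cdot,z)$. Hence, for $h=h_{\M K}$, $t>0$, and a constant $\kappa=\kappa(n,j)>0$,
\begin{equation}\label{second}
h(x+t\xi)+h(x-t\xi)-2h(x)=\kappa\,\E\int_{K^*}(t-|\partial_b\varphi|)_+\,db\,dz.
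\end{equation}

The Legendre transform of $-\varphi$ is $f_K(s,a)=h_K(x+s\xi+Z^{\mathsf T}a)$. So the inner integral in \eqref{second} is the integral of $(t-|s|)_+$ against the Monge--Amp\`ere measure of $f_K$. This measure is a homogeneous polynomial of degree $i$ in $f_K$, and its polarization on convex functions is non-negative. Polarizing \eqref{second} proves (i).

For (ii), assume that $rB\subseteq K\subseteq RB$ and let $x,\xi,e_2,\dots,e_{i-1}$ be orthonormal. Let $\mathcal U$ be the set of matrices whose rows are within distance $\rho$ of $x,e_2,\dots,e_{i-1}$, respectively. Suppose that $\rho$ is small in terms of $n$, $r$, and $R$. For $Z\in\mathcal U$, the set $K^*$ contains the centered ball of radius $r/2$, and $|\varphi-z_1|\le\rho R$ on $K^*$. By concavity, we then have $|\partial_b\varphi|\le\frac14$ and $|\partial_{z_1}\varphi-1|\le\frac14$ almost everywhere in the ball of radius $r/4$.

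Now add $\lambda\xi$ to the first row of $Z$, where $|\lambda|\le1$. This shears $K^*$, preserving volume, and replaces $\partial_b\varphi$ by $\partial_b\varphi-\lambda\partial_{z_1}\varphi$. The Gaussian density is bounded below on all matrices obtained in this way. In the ball of radius $r/4$, for $t\le\frac12$,
\[
\int_{-1}^1\big(t-|\partial_b\varphi-\lambda\partial_{z_1}\varphi|\big)_+d\lambda=\frac{t^2}{\partial_{z_1}\varphi}\ge\frac45t^2.
\]
Averaging over $\lambda$ shows that \eqref{second} is at least $\varepsilon t^2$, with $\varepsilon>0$ independent of the orthonormal pair $x,\xi$. Letting $t\to0$, we obtain $h''+h\ge\varepsilon$ weakly on every great circle.
\end{proof}

To enlarge this summand, we need to know what a single ball argument contributes to $\M(K_1,\dots,K_i)$. This will come from the heat flow on the sphere.

\begin{lem}\label{heat}
If $h$ is a support function with $\square h\ge a\ge0$, then $e^{t\Delta}h-(1-e^{-2dt})a$ is a support function for all $t\ge0$.
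\end{lem}

\begin{proof}
We may assume that $h$ is smooth. The Codazzi tensor $W=D^2e^{t\Delta}h$ satisfies Simons' identity $\Delta W=\nabla^2\tr W+dW-(\tr W)I$. Hence
\[
\partial_tW=\Delta W-2dW+2(\tr W)I.
\]
Since $\tr W\ge da$, the tensor $Y=W-(1-e^{-2dt})aI$ satisfies $\partial_tY\ge\Delta Y-2dY$. It is initially positive semidefinite, and it remains so by the tensor maximum principle \cite{Ham}.
\end{proof}

\begin{prop}\label{summand}
If $n\ge Cq$, then for every convex body $K$ and $0\le l\le i$,
\[
c\min\{1,l/q\}\,v_{i-l}(K)\,B\preceq\M(K[i-l],B[l]).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{hess}(i), there is an absolute constant $R\ge9$ such that the claim holds with $c=\frac12$ for $l\ge Rq$. The case $l=0$ is trivial. So let $1\le l<Rq$, put $m=i-l$, and assume that $n\ge10(R+1)q$.

The function $h=T_mS_m(K)$ is a support function. Since $A_{q+l}$ is convex and $S_m(K)$ is centered, Lemma~\ref{kernel} gives
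\[
\square h\ge v_m(K)/a_{q+l}\ge c\,v_m(K).
\]
By \eqref{mult}, $T_iS_m(K)$ is obtained from $h$ by applying the multipliers
\[
\frac{\lambda_k^{(i)}}{\lambda_k^{(m)}}=\mathrm{const}\cdot\frac{\Gamma(\frac{k+q}2)}{\Gamma(\frac{k+q+l}2)}\,\frac{\Gamma(\frac{k+m}2)}{\Gamma(\frac{k+m+l}2)}=\E(r_1r_2)^k.
\]
Here $r_1^2$ and $r_2^2$ are independent beta variables with parameters $(\frac q2,\frac l2)$ and $(\frac m2,\frac l2)$.

Let $\nu=(n-2)/2$. For $s>0$, the function $\Lambda\mapsto\exp(-s(\sqrt{\Lambda+\nu^2}-\nu))$ is the Laplace transform of an inverse Gaussian distribution, and its value at $\Lambda=k(k+n-2)$ is $e^{-sk}$. Consequently, there is a random time $\tau\ge0$ with $T_iS_m(K)=\E\,e^{\tau\Delta}h$. Taking $k=2$, we see that
\[
\E e^{-2n\tau}=\frac{q}{q+l}\cdot\frac{m}{m+l}\le\frac q{q+l}.
\]
The claim now follows from Lemma~\ref{heat}, because $1-e^{-2d\tau}\ge\frac dn(1-e^{-2n\tau})$.
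\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{A}]
All largeness assumptions on $n/q$ and $i$ below involve only absolute constants. They hold once $C_0$ is large enough. In Steps 1--3, $K$ has non-empty interior.

\emph{Step 1: growth of the ball summand.} By Lemma~\ref{mixed}(ii), after one iteration we may assume that $v_1(K)=1$ and $K=\varepsilon B+L$ with $0<\varepsilon<1$. Then
\begin{equation}\label{binom}
h_{\widehat{\M K}}=\sum_{l=0}^iw_l\,T_i\bar S_{i-l}(L),\qquad w_l=\binom il\frac{\varepsilon^lv_{i-l}(L)}{v_i(K)},
\end{equation}
where terms with $w_l=0$ are omitted. The weights $w_l$ sum to one. Since $v_{m+1}(L)\le(1-\varepsilon)v_m(L)$, the ratio of $w_l$ to $\binom il\varepsilon^l(1-\varepsilon)^{i-l}$ is non-decreasing in $l$. Therefore $(w_l)$ stochastically dominates a binomial variable $X$ with parameters $i$ and $\varepsilon$.

Let $c_1\le1$ be the constant in Proposition~\ref{summand}. Then $\widehat{\M K}$ has a ball summand of radius
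\[
c_1\E\min\{1,X/q\}\ge c_1\big(1-\E e^{-X/q}\big)\ge c_1\big(1-e^{-i\varepsilon/(2q)}\big)\ge\min\{2\varepsilon,c_1/2\},
\]
provided that $i/q\ge8/c_1$. After finitely many iterations, we may thus take $\varepsilon=c_1/2$.

\emph{Step 2: the summand becomes dominant.} For $\varepsilon=c_1/2$, Chebyshev's inequality shows that the terms with $l<c_1i/4$ in \eqref{binom} have total weight at most $C/i$. By Proposition~\ref{hess}(i), each of the other bodies in \eqref{binom} has a ball summand of radius $1-Cq/n$. So for the next iterate we may take $\varepsilon=1-\frac1{400}$.

Apply \eqref{binom} once more. The terms with $l<i/2$ now have total weight at most $2^i400^{-i/2}=10^{-i}$. Let $Y$ be their sum and $G$ the sum of the remaining terms. The following iterate is $G+Y$, and by Proposition~\ref{hess}(i),
\begin{equation}\label{entry}
\|D^2(h_G-1)\|\le Cq/n+10^{-i}\le\tfrac1{20},\qquad v_1(Y)\le10^{-i}.
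\end{equation}

\emph{Step 3: contraction.} For $0<\eta\le\frac1{20}$, let $\mathcal C(\eta)$ be the class of bodies homothetic to a sum $G+Y$ with
\[
\|D^2(h_G-1)\|\le\eta,\qquad v_1(Y)\le9^{-i}\eta/4.
\]
By \eqref{entry}, some iterate of $K$ lies in $\mathcal C(\frac1{20})$. We claim that $\M$ maps $\mathcal C(\eta)$ into $\mathcal C(\eta/2)$.

Put $\zeta=v_1(Y)$. By Lemma~\ref{mixed}(i), we can write $\M(G+Y)=\M G+Y_1+Y_2$, where $Y_1$ and $Y_2$ are the sums of the bodies $\binom im\M(G[i-m],Y[m])$ over $1\le m\le i-9q$ and over $m>i-9q$, respectively. We have $G\preceq2B$ and $v_m(Y)\le\zeta^m$. Hence Proposition~\ref{hess}(i) gives $Y_1\preceq C4^i\zeta B$. All terms of $Y_2$ have $m\ge2$, so $v_1(Y_2)\le4^i\zeta^2$.

Now set $G'=(\M G+Y_1)/v_i(G)$ and $Y'=Y_2/v_i(G)$. Since $v_i(G)\ge2^{-i}$, Proposition~\ref{hess}(ii) yields
\[
\|D^2(h_{G'}-1)\|\le C\eta q/n+C8^i\zeta\le\eta/4+9^i\zeta\le\eta/2,\qquad v_1(Y')\le8^i\zeta^2\le\zeta/2.
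\]
This proves the claim. A normalized body in $\mathcal C(\eta)$ is within Hausdorff distance $C_n\eta$ of $B$. Thus the normalized iterates converge to $B$ exponentially fast.

\emph{Step 4: lower dimensional bodies.} Let $r=\dim K<n$. We may assume that $K\subseteq\R^r$, and then $\M_jK\subseteq\R^r$. If $r<i$, then $S_i(K)=0$ and $\M_jK$ is a point. If $r=i$, then $S_i(K)$ is non-zero and invariant under $\mathrm O(r)$, so $\M_jK$ is an $r$-dimensional ball.

Suppose that $r>i$. Restricting the Gaussian matrix in the proof of Lemma~\ref{mixed} to $\R^r$ shows that $\M_jK$ is a multiple of the mean section body of $K$ in $\R^r$ with index $j'=j-(n-r)\ge2$. As $r-C_0j'\ge n-C_0j\ge0$, Steps 1--3 apply in $\R^r$.

Finally, a periodic sequence that converges is constant. Conversely, balls of dimension at least $i$ are fixed points by symmetry.
\end{proof}

\section{Convex Bodies of Revolution}

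\subsection{A Transport Inequality}

Let $\W(\mu)$ be the quadratic Wasserstein distance between a probability measure $\mu$ on $\Sp^{n-1}$ and $\sigma$. We use the following comparison theorem of Peyre \cite{Pey}. If $\mu$ and $\nu$ are probability measures with $(\int\phi\,d(\nu-\mu))^2\le a^2\int|\nabla\phi|^2d\mu$ for all smooth $\phi$, then their quadratic Wasserstein distance is at most $2a$.

\begin{prop}\label{transport}
If $K$ has non-empty interior and $1\le i\le n-1$, then
\[
\W(\bar S_i(K))^2\le\frac{4i}{n-i}\log\frac1{\beta(K)}.
\]
\end{prop}

\begin{proof}
We may assume that $K$ is of class $C^\infty_+$. For $0\le m<i$, put $[\phi,\psi]=V(\phi,\psi,K[m],B[d-1-m])$. By the Aleksandrov--Fenchel inequality, this form is negative semidefinite on functions with $\int\phi\,dS_m(K)=0$. For such $\phi$ and for $\psi=h_K-v_{m+1}/v_m$, we have
\[
[\phi,\psi]=\int\phi\,dS_{m+1}(K),\qquad -[\psi,\psi]=\frac{\delta_mv_{m+1}^2}{v_m},\qquad -[\phi,\phi]\le\frac1{d-m}\int|\nabla\phi|^2dS_m(K),
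\]
the last by \eqref{cof} and \eqref{newton}. The Cauchy--Schwarz inequality shows that Peyre's hypothesis holds for $\mu=\bar S_m(K)$, $\nu=\bar S_{m+1}(K)$, and $a^2=\delta_m/(n-i)$. Hence
\[
\W(\bar S_i(K))\le\frac2{\sqrt{n-i}}\sum_{m<i}\sqrt{\delta_m}.
\]
It remains to apply the Cauchy--Schwarz inequality again and to note that $\sum_{m<i}\delta_m\le\log(1/\beta)$.
\end{proof}

Now let $\Phi$ be generated by a convex body of revolution $L$, scaled so that $v_1(L)=1$. Let $P$ be its profile, that is, the set of pairs $(a,b)$ of distance from the axis and height of the points of $L$. On centered measures, $T$ has the kernel
\[
k(x,y)=\max_{(a,b)\in P}\big(a|x\wedge y|+b\langle x,y\rangle\big).
\]
Let $a_0$ be the maximum of $a$ on $P$. Then $1\ge a_0\int|x\wedge y|\,d\sigma(y)\ge a_0(1-\frac1n)$, so $a_0\le\frac32$.

In the next proof, we bound $k$ from below by a bilinear expression that is exact for the ball. This device is borrowed from recent work on Petty's problem. See \cite[Lemma~3.1]{MS}; to our knowledge, it is also used in \cite{OAI}.

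\begin{lem}\label{minorant}
For centered probability measures $\mu$ and $\nu$ on $\Sp^{n-1}$,
\[
\iint k\,d\mu\,d\nu\ge1-2\W(\mu)^2-2\W(\nu)^2.
\]
\end{lem}

\begin{proof}
For $u,v\in\Sp^{n-1}$ and $t=\langle u,v\rangle$, let $(a(t),b(t))\in P$ attain the maximum defining $k(u,v)$. The function $b$ is non-decreasing. For vector fields $X,X'\colon\Sp^{n-1}\to\R^n$, put
\[
\mathcal B(X,X')=\iint\Big(b(t)\langle X(u),X'(v)\rangle+a(t)\Big\langle X(u)\wedge X'(v),\frac{u\wedge v}{|u\wedge v|}\Big\rangle\Big)d\sigma(u)\,d\sigma(v).
\]
Couple $\sigma$ optimally with $\mu$, and let $u+\xi(u)$ be the conditional expectation of the point coupled with $u$. Then
\[
\int\xi\,d\sigma=0,\qquad \|\xi\|_2\le\W(\mu),\qquad \int\langle u,\xi\rangle\,d\sigma\ge-\tfrac12\W(\mu)^2.
\]
Define $\xi'$ from $\nu$ in the same way. The integrand of $\mathcal B$ is bilinear and at most $k(X(u),X'(v))$. Therefore
\[
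\iint k\,d\mu\,d\nu\ge\mathcal B(\mathrm{id}+\xi,\mathrm{id}+\xi').
\]
We have $\mathcal B(\mathrm{id},\mathrm{id})=1$. By rotation invariance, it follows that $\mathcal B(\xi,\mathrm{id})=\int\langle u,\xi\rangle\,d\sigma$, and likewise for $\xi'$.

It remains to estimate $\mathcal B(\xi,\xi')$. The part involving $a$ is at most $\frac32\|\xi\|_2\|\xi'\|_2$ in absolute value. Integration by parts shows that the multiplier of the kernel $b$ in degree $l\ge1$ is $c_n\int(1-t^2)^{d/2}P^{n+2}_{l-1}(t)\,db(t)$, where $c_n>0$ and $P^{n+2}_{l-1}$ is the Legendre polynomial of dimension $n+2$. Since $|P^{n+2}_{l-1}|\le1=P_0^{n+2}$, its absolute value is at most the multiplier in degree one, which is $\int tb(t)\,d\sigma\le1$. As $\xi$ and $\xi'$ have mean zero, we obtain $|\mathcal B(\xi,\xi')|\le\frac52\W(\mu)\W(\nu)$. Adding the four terms completes the proof.
\end{proof}

\begin{lem}\label{apriori}
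If $n\ge4i$ and $K,K'$ have non-empty interiors, then $\iint k\,d\bar S_i(K)\,d\bar S_i(K')\ge c$.
\end{lem}

\begin{proof}
Let $t$ be the inner product of independent points distributed according to the two measures. Then $\E t=0$, and \eqref{mom} gives $\E t^2\le1/(n-i)$ and $\E t^4\le3/(n-i)^2$. Also by \eqref{mom}, the two second moment matrices $\Sigma$ and $\Sigma'$ are at most $I/(n-i)$. Both have trace one. Expanding $\tr\big((\frac{I}{n-i}-\Sigma)(\frac I{n-i}-\Sigma')\big)\ge0$, we get
\[
\E t^2=\tr\Sigma\Sigma'\ge\frac{n-2i}{(n-i)^2}\ge\frac1{2n}.
\]
Hence $\E|t|\ge c/\sqrt n$ by H\"older's inequality.

Let $2b_0$ be the height of $L$. Then $L$ lies in a cylinder of radius $a_0$ and this height, so $1\le a_0+b_0/\sqrt n$. On the other hand, $L$ contains an axial segment of length $2b_0$ and a disk of radius $a_0$. Thus $\E k\ge\max\{b_0\E|t|,a_0\E\sqrt{1-t^2}\}\ge c$.
\end{proof}

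\begin{proof}[Proof of Theorem~\ref{B}(a)]
As $\Phi$ is monotone, it preserves the class of bodies with non-empty interior. For such a body $K$,
\[
\beta(\Phi K)=\iint k\,d\bar S_i(K)\,d\bar S_i(\Phi K).
\]
By Lemma~\ref{apriori}, after one step all iterates satisfy $\beta\ge c$, and so $\log(1/\beta)\le C(1-\beta)$. For these iterates, Lemma~\ref{minorant} and Proposition~\ref{transport} give
\[
1-\beta(\Phi K)\le\frac{Ci}n\big((1-\beta(K))+(1-\beta(\Phi K))\big).
\]
If $Ci/n\le\frac13$, then $1-\beta$ is at least halved in each step. Since $\delta\le1-\beta$, convergence follows from \eqref{delta}.
\end{proof}

\subsection{Zonoids and Disks}

In our normalization, Petty's inequality \cite{CFLXX,OAI} states that $v_n(\Pi K)\ge v_n(K)^{n-1}$ for all $K$. For $K$ with non-empty interior, put
\[
\Omega_m(K)=\log\frac{v_m(K)^{1/m}}{v_n(K)^{1/n}}.
\]
We pass from $\Pi$ to $\Pi_i$ by means of the mixed bodies of Lutwak (cf.\ \cite{Lut}).

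\begin{lem}\label{petty}
For $1\le i\le n-1$, we have $\Omega_1(\Pi_iK)\le\frac i{n-i}\Omega_i(K)$.
\end{lem}

\begin{proof}
By Minkowski's existence theorem, there is a body $K_*$ with $S_d(K_*)=S_i(K)$. Then $\Pi_iK=\Pi K_*$. With $q=n-i$, the Aleksandrov--Fenchel inequality yields
\[
v_n(K_*)^q=V(K_*,K[i],B[q-1])^q\ge V(K_*[q],K[i])\,v_i(K)^{q-1}\ge v_n(K_*)^{q/n}v_n(K)^{i/n}v_i(K)^{q-1}.
\]
Combining this with Petty's inequality for $K_*$, we obtain
\[
v_n(\Pi_iK)^{1/n}\ge v_n(K_*)^{d/n}\ge v_i(K)\,e^{-i\Omega_i(K)/q}.
\]
The claim follows, since $v_1(\Pi_iK)=v_i(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b) and (c)]
In case (b), $\Phi K$ is a Minkowski average of rotated copies of $\Pi_iK$. So $\Omega_1(\Phi K)\le\Omega_1(\Pi_iK)$ by the Brunn--Minkowski inequality. In case (c), $\Phi=\Pi_1\Pi_i$, because $\Pi_1$ maps a segment to a disk. Applying Lemma~\ref{petty} once or twice, we obtain in both cases
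\[
\Omega_1(\Phi K)\le\Omega_i(K)\le\Omega_1(K).
\]
Thus $\Omega_1$ converges along the normalized iterates, and their volumes are bounded below. Every accumulation point $K_\infty$ has non-empty interior and satisfies $\Omega_1(\Phi K_\infty)=\Omega_1(K_\infty)$. Hence $v_i(K_\infty)=v_1(K_\infty)^i$. As $i\ge2$, this forces $\delta(K_\infty)=0$, so $K_\infty=B$.
\end{proof}

For $q=1$, the even part of the first kernel in Lemma~\ref{kernel} is a multiple of $\sqrt{1-t^2}$. So case (c) does cover $\M_2$ on centrally symmetric bodies.

\subsection{Isoperimetric Inequalities}

\begin{proof}[Proof of the corollary]
We use the class reduction of Schneider and Lutwak, in the form given in \cite{OMS}. Let $\psi(K)=v_{i+1}(\Phi K)/v_{i+1}(K)^i$. The self-adjointness of $T$ and the general Minkowski inequality give
\[
v_{i+1}(\Phi K)^{i+1}=V(\Phi^2K,K[i],B[d-i])^{i+1}\ge v_{i+1}(\Phi^2K)\,v_{i+1}(K)^i,
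\]
with equality only if $\Phi^2K$ and $K$ are homothetic. That is, $\psi(K)\ge\psi(\Phi K)$. The function $\psi$ is continuous and invariant under homotheties, so the convergence of the normalized iterates implies that $\psi(K)\ge\psi(B)$. If equality holds, then $K$ is a periodic point and hence a ball.
\end{proof}

\section{Hausdorff Neighborhoods}

In this section, constants may depend on $n$ and $\Phi$. Let $K=\widehat K$, $\phi=h_K-1$, and $\delta=\delta(K)$, and assume that $\|\phi\|_\infty\le\frac12$. Our aim is to control $S_i(K)$ by $\delta$ alone, without any bound on the curvature.

Suppose first that $K$ is of class $C^\infty_+$, and put $\omega=|\phi|+|\nabla\phi|$. For $t\ge0$, the boundary point of $K+tB$ with normal $u$ is
\[
X_t(u)=(1+t+\phi(u))u+\nabla\phi(u).
\]
Let $u_t(\theta)$ be the normal at the boundary point in direction $\theta$. Then $S_d(K+tB)$ is the image of $J_t\sigma$ under $u_t$, where $J_t=(|X_t|^n/(h_K+t))\circ u_t$. For $0\le t\le d$, it follows that
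\begin{equation}\label{radial}
|u_t(\theta)-\theta|\le C|\nabla\phi(u_t(\theta))|,\qquad |J_t-(1+t)^d|\le C\,\omega\circ u_t.
\end{equation}

\begin{lem}\label{maximal}
For $0\le t\le d$ and $0\le m\le d$, we have $\|\omega\circ u_t\|_2^2\le C\delta$ and $\int\omega^2dS_m(K)\le C\delta$.
\end{lem}

\begin{proof}
Let $u=u_t(\theta)$ and $r=|\nabla\phi(u)|$. By convexity, $\nabla^2\phi\ge-2I$. Consider the unit speed geodesics starting at $u$ along which $\phi$ has initial derivative at least $r/2$. This derivative stays at least $r/4$ up to time $r/8$. By \eqref{radial}, we therefore have $|\nabla\phi|\ge r/4$ on a set of measure at least $cr^d$ within distance $Cr$ of $\theta$. Hence $r$ is at most a constant times the Hardy--Littlewood maximal function of $|\nabla\phi|$ at $\theta$. Moreover, $|\phi(u)|\le|\phi(\theta)|+Cr$.

The first estimate now follows from the maximal theorem in $L^2$. The second follows from the first, since $S_m(K)\le S_d(K+B)$.
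\end{proof}

\begin{prop}\label{freq}
Let $2\le i\le d$ and let $K$ be as above, but not necessarily smooth. For smooth $\psi$ and $\Lambda\ge2$,
\begin{gather}
\Big|\int\psi\,dS_i(K)-\int\psi\,d\sigma-i\int\phi\,\square\psi\,d\sigma\Big|\le C\|\psi\|_{C^2}\delta,\label{low}\\
\sum_{1\le k\le\Lambda}\|\pi_kS_i(K)\|_2^2\le C\Lambda^i(\log\Lambda)^2\delta.\label{high}
\end{gather}
\end{prop}

\begin{proof}
By approximation, we may assume that $K$ is of class $C^\infty_+$. By multilinearity, the expression inside the absolute value in \eqref{low} equals
\[
\sum_{m=0}^{i-2}(i-1-m)\,V(\phi,\phi,\psi,K[m],B[d-2-m]).
\]
The cofactor tensor of $\psi,K[m],B[d-2-m]$ lies between $\pm C\|\psi\|_{C^2}N_m$. So \eqref{low} follows from \eqref{cof}, \eqref{newton}, and Lemma~\ref{maximal}.

For \eqref{high}, put $r=1/\Lambda$ and let $\mathcal P$ be the Poisson operator with multipliers $(1-r)^k$. It suffices to show that
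\[
\|\mathcal PS_i(K)-1\|_2\le Cr^{-i/2}\log(1/r)\sqrt\delta.
\]
The kernel $p(x,y)$ of $\mathcal P$ is comparable to $r(r+|x-y|)^{-n}$. For $|y-y'|\le Cr$, it satisfies $|p(x,y)-p(x,y')|\le Cr^{-1}|y-y'|\,p(x,y')$. We split the sphere into $U_0=\{\omega\le r\}$ and the sets $U_l=\{2^{l-1}r<\omega\le2^lr\}$, $l\ge1$. At most $C\log(1/r)$ of these are non-empty.

Consider $U_0$ first. For $0\le t\le d$, the estimates for $p$ and \eqref{radial} give, pointwise,
\[
\big|\mathcal P(1_{U_0}S_d(K+tB))-(1+t)^d\big|\le Cr^{-1}\mathcal P(\omega\circ u_t).
\]
Here the directions $\theta$ with $u_t(\theta)\notin U_0$ are handled by $1\le\omega(u_t(\theta))/r$. By the Steiner formula and interpolation, $S_i(K)=\sum_{t=0}^dc_tS_d(K+tB)$ for constants $c_t$ with $\sum c_t(1+t)^d=1$. Thus Lemma~\ref{maximal} gives $\|\mathcal P(1_{U_0}S_i(K))-1\|_2\le Cr^{-1}\sqrt\delta$.

Now let $l\ge1$ and $\rho=2^lr$. Given a cap $Q$ of radius $s$, put $t=1+\rho/s$. The set $X_t(U_l\cap Q)$ lies on a convex surface and has diameter at most $C(s+\rho)$. Its area is therefore at most $C(s+\rho)^d$. Since $t^{d-i}S_i(K)\le S_d(K+tB)$, we obtain
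\[
S_i(K)(U_l\cap Q)\le Cs^{d-i}(s+\rho)^i.
\]
Summing over dyadic annuli yields $\|\mathcal P(1_{U_l}S_i(K))\|_\infty\le C(\rho/r)^i$. By Lemma~\ref{maximal}, the $L^1$ norm of the same function is at most $C\delta/\rho^2$. As $i\ge2$ and $\rho\le C$, its $L^2$ norm is at most $Cr^{-i/2}\sqrt\delta$. Summation over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For weakly monotone $\Phi\in\MVal_i$, Brauner and Ortega-Moreno \cite[Theorems~4.3 and 4.10]{BO} showed that $\lambda_k=O(k^{-a})$ for every $a<\min\{i-1,\frac{n-2}2\}$. We can thus fix such an $a>0$ with $2a+2>i$. In particular, $\vartheta=\sup_{k\ge2}i|\lambda_k|<1$. By \eqref{delta},
\[
v_i(K)^2\,\delta(\Phi K)=\sum_{k\ge2}\frac{\lambda_k^2}{\mu_k}\|\pi_kS_i(K)\|_2^2.
\]
From \eqref{low}, we obtain $v_i(K)=1+O(\delta)$ and $\|\pi_kS_i(K)+i\mu_k\pi_k\phi\|_2\le C_k\delta$ for $k\ge2$. So the terms with $k\le\Lambda$ contribute at most $\vartheta^2\delta+C_\Lambda\delta^{3/2}$. Applying \eqref{high} to dyadic blocks, we see that the remaining terms contribute at most $C\Lambda^{i-2-2a}(\log\Lambda)^2\delta$.

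Choose first $\Lambda$ large and then $\delta$ small. It follows that $\delta(\Phi K)\le\vartheta'\delta(K)$ for some fixed $\vartheta'<1$ whenever $\delta(K)$ is small enough. In view of \eqref{delta}, this proves the first assertion.

For $\Phi=\Pi$, we have $i|\lambda_2|=1$, and $i|\lambda_k|<1$ for $k\ge3$ by \cite[Theorem~5.4]{BO}. Let $L=\widehat{\Pi K}$. The same argument gives
\[
h_L(u)=1+\langle u,Hu\rangle+\psi(u),
\]
where $H$ is symmetric and trace free, $|H|\le C\sqrt\delta$, and $\psi$ has only harmonics of degree at least three. Moreover, $\mathcal Q(\psi)\le\vartheta'\delta$, where
\[
\mathcal Q(f)=\sum_{k\ge2}\mu_k\|\pi_kf\|_2^2=\frac1d\int|\nabla f|^2d\sigma-\int f^2d\sigma+\Big(\int f\,d\sigma\Big)^2.
\]
Put $A=I-H$ and extend $\psi$ homogeneously of degree one. Then $h_{AL}=1+\psi\circ A+O(|H|^2)$, with the error measured in $C^1$. A change of variables shows that $\mathcal Q(\psi\circ A)=(1+O(|H|))\mathcal Q(\psi)$. Hence $\delta(AL)\le\vartheta''\delta(K)$ for some fixed $\vartheta''<1$ and all small $\delta(K)$.

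Since $\Pi$ maps linear images of $K$ to linear images of $\Pi K$, the quantity $\delta_*(K)=\inf_{A\in\mathrm{GL}(n)}\delta(AK)$ satisfies $\delta_*(\Pi K)\le\vartheta''\delta_*(K)$ whenever it is small. A periodic point close to $B$ therefore has $\delta_*(K)=0$. Its Banach--Mazur distance to $B$ is then one, so it is an ellipsoid.
\end{proof}

\end{document}
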